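\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\CC{\mathbb C}
\def\Chat{\hat{\mathbb C}}
\def\HH{\mathbb H}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\P{\mathcal P}
\def\R{\mathcal R}
\def\S{\mathcal S}
\def\e{\epsilon}
\def\g{\gamma}
\def\w{\omega}
\def\dd{\partial}
\def\SL{SL(2,\mathbb C)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Outermost limit points and the diagonal slice]{Outermost limit points and the diagonal slice of Schottky space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diagonal slice consists of the representations of the free group $\langle X,Y\rangle$ into $\SL$ for which $X$, $Y$ and $XY$ have the same trace. Series, Tan and Yamashita showed that its rational pleating rays are explicit non-singular branches of the real loci of trace polynomials, and that their closure is the locus of free discrete groups. We give a simpler proof. The slope of the bending lamination is read from the address of a limit point of largest modulus, and the rays are then found by counting the roots of a polynomial. The argument uses no cone manifolds, no continuity theorem for bending measures and no lengths of laminations.

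{\bf MSC classification: 30F40; 57M50}
\end{abstract}

\maketitle

\section{Introduction}

The three traces $\Tr X$, $\Tr Y$, $\Tr XY$ are coordinates on the space of conjugacy classes of irreducible representations of the free group $\langle X,Y\rangle$ into $\SL$. Setting all three equal to $x\in\CC$ gives the \emph{diagonal slice}. One would like to describe the set $\D$ of those $x$ for which the representation is discrete and faithful.

Series, Tan and Yamashita~\cite{sty} did this by means of \emph{pleating rays}, the loci on which the boundary of the convex core is bent along a fixed curve. Each fraction $p/q\in[0,1]$ gives a curve, whose trace is a polynomial $f_{p/q}(x)$. They showed that the ray of this curve consists of the branches of the real locus of $f_{p/q}$ which go to infinity in the directions $e^{\pm i\pi(1-p/q)}$, that these branches are non-singular, and that the rays are dense in $\D$. The purpose of this paper is to give a simpler proof of that result, which is stated in full as Theorem~\ref{thm:main}.

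The method is due to Keen and Series~\cite{kstop,ksriley}, with a correction by Komori and Series~\cite{koms}; see~\cite{ems} for elliptic generators of other orders. In these arguments, as applied in~\cite{sty}, the rays are located by an induction over the Farey tree which rests on the continuity of the bending measure~\cite{kscont}. Density comes from extending complex length to irrational laminations. For non-singularity and connectedness, \cite{sty} appeals to the deformation theory of cone manifolds~\cite{hk,chois}. There are now also general theorems which parameterize hyperbolic structures by their bending~\cite{bo,ds,dular}, but they lie much deeper than the present problem.

We use none of these results. A group in the slice is normalized by an element of order three, which we take to be a Euclidean rotation about $0$. The smallest circle about $0$ which encloses the limit set then touches it in at least three points, and so spans a flat piece of the convex hull boundary. It follows that the slope of the bending lamination is the frequency of sign changes in the address of any limit point of largest modulus. From this, the continuity of the slope and its behaviour at infinity take a few lines, and density follows from Harnack's theorem. One count of roots then gives the non-singularity, the number of components and the direction of each ray together. The cusp at the end of a ray is handled by ping-pong.

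Several ideas are retained from earlier work. The description of a ray by invariant discs which miss the limit set, the plan of showing that it is open and closed in the real locus and identifying it at infinity, and the use of a normal family for density all come from~\cite{kstop,ksriley}. The chains of discs used at the cusp are Wright's circle chains~\cite{wright}; Elzenaar~\cite{elz} uses such chains to build fundamental domains which persist under deformation. Our computation at infinity is a M\"obius version of the description of extreme points of self-similar sets by Calegari and Walker~\cite{cw}.

Apart from classical facts about Kleinian groups, handlebodies and convex cores, we quote one theorem: geometrically finite groups are dense among discrete ones~\cite{ns}. As in~\cite{sty}, a density theorem enters only at the very end, to reach the geometrically infinite points of $\D$.

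The paper is arranged as follows. Section~\ref{sec:groups} sets up the groups, curves and limit points, and collects the background. Section~\ref{sec:discrete} states the theorem and proves it in six steps.

\section{Groups, curves and limit sets}\label{sec:groups}

\subsection{The basic configuration}\label{sec:config}

Let $\Gamma=\langle K,P \mid K^3=P^2=1\rangle$. The elements $K_0=K$ and $K_1=PKP^{-1}$ generate a subgroup $G\cong\ZZ_3*\ZZ_3$ of index two. The elements $X=K_0K_1$ and $Y=K_1K_0$ freely generate a normal subgroup $H$ of index three in $G$. The passage from $H$ to $G$ is taken from~\cite{sty}, but our coordinates are different.

The values $x=-1,2$ give reducible representations and are not in $\D$. For any other $x$, put $u=1/(2-x)$ and $\w=e^{2\pi i/3}$, and let $\Gamma$ act on $\Chat$ by
\[
K(z)=\w z,\qquad P(z)=1+\frac{3u}{z-1}.
\]
We use the matrices
\begin{equation}\label{eq:matrices}
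K=\begin{pmatrix}\bar\w&0\\0&\w\end{pmatrix},\qquad
P=\frac1{\sqrt{-3u}}\begin{pmatrix}1&3u-1\\1&-1\end{pmatrix}.
\end{equation}
Then $\Tr K_0=\Tr K_1=-1$, and
\[
\Tr K_0K_1=2-(\Tr KP)^2=x,\qquad \Tr K_0K_1^{-1}=1-x.
\]
Since $XY$ is conjugate to $Y^{-1}$ in $G$, the restriction to $H$ is the point $x$ of the diagonal slice. Any two matrices of trace $-1$ whose product has trace $x$ are conjugate to $K_0,K_1$ by a unique M\"obius map, which depends continuously on the pair.

The groups $H\subset G\subset\Gamma$ have finite index in one another and have no non-trivial finite normal subgroups. So they act discretely and faithfully for the same set $\D$ of parameters, with a common limit set $\Lambda$. Limits of discrete faithful representations of a non-elementary group are discrete and faithful~\cite{jorg}, so $\D$ is closed. We write $\D_0\subset\D$ for the set where $H$ is convex cocompact, that is, a Schottky group. If $G$ preserves a circle, its generators preserve each side, and so $x$ is real.

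\subsection{The coned sphere and its curves}\label{sec:curves}

Let $\Sigma$ be the quotient of the $(s,y)$-plane by the group generated by the half-turns about the points of $\ZZ^2$. It is a sphere with four marked points, which we regard as cone points of order $3$. A path \emph{reads} a word in $G$ by the following rule. On crossing the line $s=n\in\ZZ$ from left to right at height $y$, it records
\[
K_n^{\e},\qquad \e=\sign\sin\pi y,
\]
with $n$ taken mod $2$. On crossing from right to left it records the inverse. The rule is invariant under the half-turns and defines a surjection $\pi_1(\Sigma)\to G$. This is the map induced by the inclusion of $\Sigma$ as the boundary of the orbifold $\S$ of~\cite{sty}, a ball with two unknotted and unlinked cone axes of order $3$. The line $s=1/2$ projects to the meridian.

Let $\hat\Sigma$ be the corresponding cover, with deck group $G$. It is tiled by the translates of an annulus $A$ which comes from the strip $0\le s\le1$. The line $s=0$ gives three arcs $\alpha,K\alpha,K^2\alpha$ joining the two fixed points of $K$, labelled so that $K\alpha\cup K^2\alpha$ is a boundary curve of $A$. We let $P$ act on $\hat\Sigma$ as the lift of the half-turn about $(1/2,0)$ which preserves $A$. It reverses the core of $A$ and conjugates $K_0$ to $K_1$.

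Fix a slope $\nu\in\RR$. The lines of slope $\nu$ through lattice points give a trivalent graph in $\hat\Sigma$, whose components we call \emph{spines}. A path in a spine which never doubles back is represented in the plane by a path along one of these lines, passing just above or just below each lattice point that it meets. The two choices are the two ways of continuing at a vertex. Such a path reads a reduced word, so it never returns to a tile which it has left.

Splitting the foliation of slope $\nu$ along the spines gives the \emph{lamination of slope $\nu$}. Up to isotopy, every non-empty measured lamination on $\Sigma$ is supported on one of these or on the meridian; see~\cite{flp,ksriley}. The maps $(s,y)\mapsto(s,y+2s)$ and $(s,y)\mapsto(s,1-y)$ respect the reading rule, so they lift to $G$-equivariant homeomorphisms of $\hat\Sigma$. They change $\nu$ to $\nu+2$ and $-\nu$, so we need only consider $0\le\nu\le1$.

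The lamination of slope $p/q$ is a simple closed curve $\g_{p/q}$, the image of the lines $qy-ps\in\frac12+\ZZ$. It reads the word
\[
V_{p/q}=K_0^{\e_0}K_1^{\e_1}\cdots K_1^{\e_{2q-1}},\qquad
\e_n=\sign\sin\frac{\pi(np+1/2)}{q}.
\]
As a cyclic word this has $2q$ letters and $2p$ changes of sign, so different slopes in $[0,1]$ give curves which are not homotopic in $\S$. The trace
\[
f_{p/q}(x)=\Tr V_{p/q}
\]
is a polynomial with integer coefficients. Its leading term is $\pm x^q$. Indeed $V_{p/q}=\pm\prod K^{\e_n}P$, and as $u\to0$ the matrix $\sqrt{-3u}\,P$ tends to $\binom11(1\ \ {-1})$, while $(1\ \ {-1})K^{\pm1}\binom11=\mp i\sqrt3$.

When $p/q$ is fixed we drop it from the notation. The lifts of $\g$ cut $\hat\Sigma$ into \emph{faces}, each of which retracts onto a spine. They cut $A$ into $2q$ bands, and since a spine never returns to a tile, \emph{these bands lie in $2q$ distinct faces}. Let $F,F'\subset G$ be the stabilizers of the two faces which meet along the lift of $\g$ that reads $V$. Each half of $\Sigma\setminus\g$ is a disc with two cone points. So each of $F,F'$ is generated by two elements of order $3$ with product $V$, and together they generate $G$.

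\subsection{The limit set}\label{sec:limit}

Put $g_{\pm1}=PK^{\pm1}$. For $x\in\D_0$ and a sequence of signs $\e=(\e_1,\e_2,\dots)$, let
\[
\xi_\e(x)=\lim_{n\to\infty}g_{\e_1}\cdots g_{\e_n}(o)
=\lim_{n\to\infty}K_1^{\e_1}K_0^{\e_2}\cdots K_n^{\e_n}(o),\qquad o\in\HH^3.
\]
We use the standard stability and coding of Schottky groups~\cite{marden,sullivan}. The set $\D_0$ is open. Each limit point is $K^j\xi_\e$ for a unique $\e$ and a unique $j$ mod $3$; in particular $0,\infty\notin\Lambda$. The point $\xi_\e(x)$ is continuous in $(\e,x)$ and holomorphic in $x$.

Let $\e^{(n)}$ be $\e$ with its $n$th sign reversed, and define
\[
\delta_n(\e,x)=1-\xi_{\e^{(n)}}(x)/\xi_\e(x).
\]
This is a holomorphic function on $\D_0$ with no zeros.

\begin{lemma}\label{lem:large}
All sufficiently large $x$ lie in $\D_0$. As $x\to\infty$, uniformly in $\e$ and $n$,
\[
\delta_n(\e,x)=-i\sqrt3\,\e_n\,u^n\,(1+O(u))^n .
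\]
\end{lemma}

\begin{proof}
The map $P$ exchanges the two sides of the circle $|z-1|=|3u|^{1/2}$. For small $u$, the closed disc inside it is disjoint from its images under $K^{\pm1}$. So $x\in\D_0$ by Klein's combination theorem, and all the $\xi_\e$ lie in this disc. Since $g_{\pm1}(z)=1+3u/(\w^{\pm1}z-1)$, they are in fact $1+O(u)$. For $z,z'=1+O(u)$, the same formula gives
\begin{align*}
g_{\pm1}(z)-g_{\mp1}(z)&=\mp i\sqrt3\,u\,(1+O(u)),\\
g_{\pm1}(z)-g_{\pm1}(z')&=u\,(z-z')\,(1+O(u)).
\end{align*}
To find $\xi_\e-\xi_{\e^{(n)}}$, apply the first estimate once and the second $n-1$ times.
\end{proof}

\subsection{The convex core}\label{sec:core}

Let $\C$ be the convex hull of $\Lambda$ in $\HH^3$. Suppose that $x\in\D\setminus\RR$ is geometrically finite. By a theorem of Thurston~\cite{em}, $\dd\C/G$ is a hyperbolic orbifold of finite area, totally geodesic away from a compact measured lamination, the \emph{bending lamination}. Its leaves are disjoint, so they avoid the cone points. Let $\C^*$ be $\C$ with an invariant family of small horoballs at the parabolic fixed points removed. The next lemma is standard, and we recall the argument in order to keep track of the marking.

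\begin{lemma}\label{lem:core}
\begin{enumerate}
\item For $x$ as above, there are a $G$-equivariant homeomorphism $\hat\Sigma\to\dd\C^*$ and a number $\nu\in[0,1]$ for which one of the following holds. Either $x\in\D_0$ and the bending lamination has slope $\nu$; or $\nu$ is rational, there is no bending, and the horospherical parts of $\dd\C^*$ are strips about the lifts of $\g_\nu$.
\item The set $\D_0$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The manifold $\C^*/H$ is compact and irreducible with free fundamental group, so it is a handlebody~\cite[Theorem 5.2]{hempel}. The quotient of a handlebody by a finite group is built from quotients of balls and $1$-handles, following a splitting of its orbifold group as a graph of finite groups~\cite{mmz}. For $\ZZ_3*\ZZ_3$ this reduces to two coned balls joined by one handle, so $\C^*/G\cong\S$. The outer automorphisms of $G$ are generated by exchanging $K_0,K_1$ and by inverting $K_1$. These are induced by $P$ and by $(s,y)\mapsto(s,y+s)$, so the homeomorphism of boundaries can be made equivariant.

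The meridian is trivial in $G$, so it is neither a bending line nor parabolic. If there are parabolics, the cusps give disjoint, essential, non-parallel annuli in $\Sigma$. There is room for only one, and the two remaining $(3,3,\infty)$ orbifolds carry no compact lamination. Now normalize the slope as in Section~\ref{sec:curves}.

(2) For non-real $x\in\D_0$, the ordinary set is equivariantly homeomorphic to $\dd\C$, hence to $\hat\Sigma$. Thus any two such parameters have equivariantly homeomorphic ordinary sets, and $(s,y)\mapsto(s,1-y)$ lets us match the orientations. By Marden's isomorphism theorem~\cite{marden} the two actions are quasiconformally conjugate. Scaling the Beltrami coefficient joins them by a path in $\D_0$.
\end{proof}

\section{Discreteness}\label{sec:discrete}

\subsection{The pleating rays}

In the situation of Lemma~\ref{lem:core}(1) we say that $x$ has \emph{slope} $\nu$. For real $x\in\D$ the convex core is a surface, and as in~\cite{sty} its boundary counts as the bending line.

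\begin{definition}
Let $0\le p/q\le1$. The \emph{pleating ray} $\P_{p/q}$ consists of the geometrically finite $x\in\D\setminus\RR$ of slope $p/q$, together with the $x\in\D\cap\RR$ for which $V_{p/q}$ represents the boundary curve or puncture of the convex core.
\end{definition}

Thus on $\P_{p/q}$ the convex core is bent, or pinched, exactly along a curve homotopic in $\S$ to $\g_{p/q}$. The \emph{real trace locus} is the set on which $f_{p/q}\in(-\infty,-2]\cup[2,\infty)$.

\begin{theorem}[Series--Tan--Yamashita~\cite{sty}]\label{thm:main}\
\begin{enumerate}
\item $\P_{0/1}=(-\infty,-2]$ and $\P_{1/1}=[3,\infty)$.
\item If $0<p/q<1$, then $\P_{p/q}$ has exactly two components, which are complex conjugate. Each is a component of the real trace locus, and $f_{p/q}$ maps it homeomorphically onto $(-\infty,-2]$. The derivative $f'_{p/q}$ does not vanish on it, even at the endpoint. As $x\to\infty$ along the two components, $\arg x\to\pm\pi(1-p/q)$.
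\item $\D$ is the closure of the union of the rays $\P_{p/q}$.
\end{enumerate}
\end{theorem}

The proof runs as follows.
\begin{enumerate}
\item Describe the real parameters (Lemma~\ref{lem:fuchsian}).
\item Characterize a ray by discs which miss the limit set (Lemma~\ref{lem:discs}).
\item Read the slope from an outermost limit point, and deduce its continuity and its limit at infinity (Proposition~\ref{prop:slope}).
\item Show that a ray is open and closed in the real trace locus (Proposition~\ref{prop:clopen}).
\item Count the roots of $f_{p/q}(x)=t$ on the ray (Section~\ref{sec:count}).
\item Show that the slope is not constant on any open set (Section~\ref{sec:density}).
\end{enumerate}

\subsection{Step 1. The Fuchsian case}

\begin{lemma}\label{lem:fuchsian}
We have $\D\cap\RR=(-\infty,-2]\cup[3,\infty)$, and no $f_{p/q}$ has a critical point on this set. For $x\le-2$ the group $G$ is Fuchsian, and its convex core is a disc with two cone points whose boundary is $K_0K_1$, a puncture if $x=-2$. For $x\ge3$ the same holds with $K_0K_1^{-1}$.
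\end{lemma}

\begin{proof}
If $-2<x<2$ then $X$ is elliptic, so $x\notin\D$. Inverting $K_1$ exchanges $x$ and $1-x$, and only alters the signs in the word $V$. So it is enough to treat $x\le-2$, with arbitrary signs. Write $x=2-(2\cosh\tau+\sinh\tau)^2$ with $\tau\ge0$. After conjugation,
\[
K=\begin{pmatrix}-1&1\\-1&0\end{pmatrix},\qquad
P=\begin{pmatrix}0&-1\\1&0\end{pmatrix}T,\qquad
T=\begin{pmatrix}\cosh\tau&\sinh\tau\\ \sinh\tau&\cosh\tau\end{pmatrix}.
\]
So $K_0,K_1$ are rotations of the upper half plane in the same sense. Write them as products of reflections $r_1r_0$ and $r_0r_2$, where the mirror of $r_0$ joins their centres. As $r_1r_2=K_0K_1$ is not elliptic, the other two mirrors do not meet. By Poincar\'e's theorem, the region between the three mirrors, doubled across that of $r_0$, is a fundamental polygon. This shows that $x\in\D$ and gives the convex core.

Next, $KP=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)T$ and $K^{-1}P=-\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)T$, so $\pm V$ is a product of non-negative matrices. Since $dT/d\tau=T\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the $\tau$-derivative of its trace is the sum of the off-diagonal entries of $2q$ cyclic permutations of this product. That sum is positive, so $f'(x)\ne0$.
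\end{proof}

The lemma also applies to $F$ and $F'$, with $f(x)$ in place of $x$. Whenever $f(x)\le-2$, whether or not $x\in\D$, each of them is a Fuchsian group with boundary element $V$. Its invariant circle and its fundamental polygon vary continuously with $x$.

\subsection{Step 2. Empty discs}

Call an open round disc in $\Chat$ \emph{empty} if it misses $\Lambda$. The following is the criterion of Keen and Series~\cite{ksriley}.

\begin{lemma}\label{lem:discs}
Let $x\in\D\setminus\RR$. Then $x\in\P_{p/q}$ if and only if $f(x)\le-2$ and each of $F,F'$ preserves an empty disc.
\end{lemma}

\begin{proof}
If $x\in\P_{p/q}$, the faces stabilized by $F,F'$ are flat, and their support planes cut off invariant empty discs. Thus $F$ is Fuchsian with boundary element $V$, and $f(x)\le-2$ by Lemma~\ref{lem:fuchsian}.

Conversely, suppose the two discs exist. Their boundary circles are different, because $F$ and $F'$ generate $G$ and $x$ is not real. The convex hulls $N,N'$ of the limit sets of $F,F'$ lie in $\C$ and in support planes, hence in $\dd\C$. If $f(x)<-2$, they meet at an angle along the axis of $V$, and we put $\C'=\C$. If $f(x)=-2$, the circles are tangent at the fixed point of $V$. We then form $\C'$ by removing from $\C$ a small horoball at this point and its translates, so that what remains of $N$ and $N'$ is joined by a horospherical strip.

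By Lemma~\ref{lem:fuchsian}, $N/F$ and $N'/F'$ are copies of the two halves of $\Sigma$. In both cases we therefore get an equivariant local homeomorphism $\hat\Sigma\to\dd\C'$. So the closed genus two surface $\hat\Sigma/H$ covers a boundary component $S$ of $M=\C'/H$. Since $H$ is free, $H_2(\HH^3/H)=0$, and $S$ bounds a compact submanifold. Every component of the complement of $M$ is unbounded, so this submanifold is $M$. Hence the group is geometrically finite, $S=\dd M$, and $\chi(S)=2\chi(M)=-2$. The covering thus has degree one, and $x\in\P_{p/q}$.
\end{proof}

Since $f_{0/1}=x$ and $f_{1/1}=1-x$, no non-real parameter has slope $0$ or $1$. Together with Lemma~\ref{lem:fuchsian}, this proves Theorem~\ref{thm:main}(1).

\subsection{Step 3. Outermost limit points}

For $x\in\D_0$, call $\e$ \emph{outermost} if $|\xi_\e|=\max_{z\in\Lambda}|z|$. Such sequences exist because $K$ preserves modulus. For an outermost $\e$ we have $|1-\delta_n|\le1$ and $\delta_n\neq0$, so
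\begin{equation}\label{eq:positive}
\operatorname{Re}\delta_n(\e,x)>0\qquad\text{for all }n.
\end{equation}

For $0<\nu<1$, say that $\e$ has \emph{type} $\nu$ if the numbers $\e_n\sin\pi n\nu$ are all $\ge0$ or all $\le0$. The zeros of $s\mapsto\sin\pi\nu s$ are more than $1$ apart. Each zero in $(1,n)$ therefore accounts for exactly one change of sign in $\e_1,\dots,\e_n$, and a zero at $n$ for at most one. So the number of changes lies in $[n\nu-1,n\nu]$. Consequently, for sequences $\e,\e'$ of types $\nu,\nu'$,
\begin{equation}\label{eq:close}
\e_j=\e'_j\ \text{ for all } j\le n\quad\Longrightarrow\quad|\nu-\nu'|\le1/n .
\end{equation}

\begin{lemma}\label{lem:outer}
If $x\in\D_0\setminus\RR$ has slope $\nu$, then every outermost sequence has type $\nu$.
\end{lemma}

\begin{proof}
The circle $|z|=\max_\Lambda|z|$ bounds an empty disc and contains a $K$-orbit of three limit points. So the hemisphere over it meets $\C$ in a flat piece, whose ideal points are exactly the limit points of largest modulus. This piece contains a fixed point of $K$. In $\hat\Sigma$ it is therefore the complementary region of the lamination which surrounds the spine through that point, and its ideal points are the ends of the rays in the spine which start there.

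After applying a power of $K$, such a ray begins by crossing $A$. In the plane it follows $y=\nu s$ or $y=1+\nu s$ for $s>0$, passing above or below any lattice points. So it reads $K_1^{\e_1}K_0^{\e_2}\cdots$ with $\e$ of type $\nu$. It runs through the tiles $K_1^{\e_1}\cdots K_n^{\e_n}A$, and so ends at $\xi_\e$.
\end{proof}

In particular the slope is a well defined function $\nu\colon\D_0\setminus\RR\to(0,1)$.

\begin{proposition}\label{prop:slope}
The function $\nu$ is continuous. If $x_k\to\infty$ and $\arg x_k\to\pi(1-\theta)$, where $0<\theta<1$, then $\nu(x_k)\to\theta$.
\end{proposition}

\begin{proof}
For either assertion take an outermost sequence for each $x_k$. Passing to a subsequence, we may assume that these converge termwise to some $\e$.

If $x_k\to x\in\D_0\setminus\RR$, then $\e$ is outermost for $x$ by continuity of $\xi$, so it has type $\nu(x)$. If $x_k\to\infty$ as stated, then $\arg u\to\pi\theta$. Lemma~\ref{lem:large} and~\eqref{eq:positive} give $\e_n\sin\pi n\theta\ge0$ for each $n$, so $\e$ has type $\theta$. In both cases~\eqref{eq:close} shows that $\nu(x_k)$ tends to the type of $\e$.
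\end{proof}

\subsection{Step 4. The rays are open and closed}

Fix $0<p/q<1$, and put
\[
\R=\{x:\operatorname{Im}x>0,\ f(x)\in(-\infty,-2]\},\qquad
\P^+=\{x\in\P_{p/q}:\operatorname{Im}x>0\}.
\]
Lemma~\ref{lem:discs} gives $\P^+\subset\R$. Also $\P^+$ is not empty, by Proposition~\ref{prop:slope} and the intermediate value theorem on a large semicircle.

\begin{proposition}\label{prop:clopen}
The set $\P^+$ is closed in $\CC$ and open in $\R$.
\end{proposition}

\begin{proof}
\emph{Closedness.} Let $x_k\in\P^+$ tend to $x$. Then $x\in\D$ and $f(x)\le-2$. If $x$ were real, then $f'(x)\neq0$ by Lemma~\ref{lem:fuchsian}, so near $x$ the real polynomial $f$ would take real values only on $\RR$. Hence $x$ is not real. Along a subsequence, the empty discs of $F,F'$ converge to invariant discs. These are empty, since otherwise they would contain the attracting fixed point of a loxodromic element, and this would persist at $x_k$. So $x\in\P^+$ by Lemma~\ref{lem:discs}.

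\smallskip
\emph{Openness at a point $x_0$ with $f(x_0)<-2$.} Here $x_0\in\D_0$. Let $D,D'$ be the empty discs and let $\Lambda_F$ be the limit set of $F$. The two circles cross at the fixed points of $V$, so one arc of $\dd D$ between these points lies in $D'$ and misses $\Lambda$. Its $F$-translates make up $\dd D\setminus\Lambda_F$. Thus the closure of the fundamental polygon of $F$ in $D$ is disjoint from $\Lambda$. Both compact sets move continuously, so they stay disjoint for nearby $x\in\R$, and $D$ stays empty. The same holds for $D'$, and Lemma~\ref{lem:discs} applies.

\smallskip
\emph{Openness at a point $x_0$ with $f(x_0)=-2$.} Now the faces correspond to the planes which make up $\dd\C$. So they correspond to pairwise disjoint empty discs, and adjacent faces give tangent discs. Let $D_0,\dots,D_q$ be the discs of the faces met in turn by $\alpha$. The first and last are $K$-invariant, so one contains $0$ and the other $\infty$. By Section~\ref{sec:curves}, the discs $K^{\pm1}D_j$ form a closed chain of $2q$ distinct discs, and $P$ preserves this chain and reverses its cyclic order. Any two of the discs $D_0$, $D_q$ and $K^iD_j$ with $0<j<q$ occur together in a $K$-translate of the chain, so they are all distinct.

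Join $0$ to $\infty$ by an arc $\beta$ through the points of tangency of $D_0,\dots,D_q$, using a hyperbolic geodesic in each disc. Then:
\begin{itemize}
\item[(a)] the arcs $\beta,K\beta,K^2\beta$ cut $\Chat$ into three closed Jordan domains $B,KB,K^2B$, where $\dd B=K\beta\cup K^2\beta$;
\item[(b)] the closures of $D_1,\dots,D_{q-1}$ miss $B$, and the closures of the discs of the chain do not cover the interior of $B$.
\end{itemize}

Move to a nearby $x\in\R$ with $f(x)<-2$. The stabilizers of the faces remain Fuchsian, so our finitely many discs move continuously, and are related by $K$ and $P$ as before. Consecutive circles now cross at the two fixed points of a conjugate of $V$, so consecutive discs overlap. Redraw $\beta$ through points of the overlaps. This is a small change of a piecewise circular arc, so (a) and (b) persist.

Let $U$ be the union of the $2q$ open discs of the chain, so that $\dd B\subset U$ and $PU=U$. Put
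\[
E=B\setminus U,\qquad E'=\Chat\setminus(B\cup U).
\]
By (a) and (b), $E$, $KE$, $K^2E$ are disjoint non-empty compact sets which miss every disc $K^iD_j$. In particular $K^{\pm1}E\subset E'$.

The oriented boundaries of $B$ and $PB$ run through the discs of the chain in opposite orders, so each is homotopic in $U$ to the inverse of the other. Comparing winding numbers, the sum of the indicator functions of $B$ and $PB$ is constant outside $U$. As $E$ and $E'$ are both non-empty, the constant is $1$. This says that $PE=E'$, and hence
\[
g_{\pm1}E=PK^{\pm1}E\subset E.
\]

Every element of $\Gamma\setminus\langle K\rangle$ has the form $K^ig_{\e_1}\cdots g_{\e_n}PK^{-j}$ with $n\geq0$. It maps both $K^{j+1}E$ and $K^{j-1}E$ into $K^iE$, and so stays a definite distance from the identity. Therefore $x\in\D$.

Finally, let $L=\bigcap_n\bigcup_\e g_{\e_1}\cdots g_{\e_n}E$. This is a non-empty compact subset of $E$ with $PL=KL\cup K^2L$. So $L\cup KL\cup K^2L$ is $\Gamma$-invariant, and it contains $\Lambda$. Hence $D_0$ and $D_1$ are empty. They belong to adjacent faces, so they are invariant under conjugates of $F$ and $F'$, and Lemma~\ref{lem:discs} gives $x\in\P^+$.
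\end{proof}

\subsection{Step 5. Counting roots}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For $t\le-2$, let $m(t)$ be the number of roots of $f(x)=t$ in $\P^+$, counted with multiplicity. The roots of a polynomial move continuously, and by Proposition~\ref{prop:clopen} none can enter or leave $\P^+$. So $m$ is constant, and $m\geq1$ because $\P^+$ is not empty.

Since $f$ has leading term $\pm x^q$, as $t\to-\infty$ the roots are simple and their arguments have $q$ distinct limits. A non-real root cannot have limiting argument $0$ or $\pi$, since its conjugate would have the same one. A root in $\P^+$ has slope $p/q$, so by Proposition~\ref{prop:slope} its limiting argument is $\pi(1-p/q)$. Only one root can have this limit. Hence $m=1$.

Thus for each $t\le-2$ there is exactly one root in $\P^+$, and it is simple. It follows that $f'\ne0$ on $\P^+$ and that $f\colon\P^+\to(-\infty,-2]$ is a homeomorphism. By Proposition~\ref{prop:clopen}, $\P^+$ is a component of the real trace locus. The ray has no real points by Lemma~\ref{lem:fuchsian}, and complex conjugation of matrices shows that its part in the lower half plane is the mirror image of $\P^+$.
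\end{proof}

\subsection{Step 6. Density}\label{sec:density}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose that an open disc $W\subset\D_0\setminus\RR$ meets no rational ray. The continuous function $\nu$ is then an irrational constant on $W$. There are just two sequences of a given irrational type, and each is outermost on a closed subset of $W$. After shrinking $W$, one fixed sequence $\e$ is therefore outermost throughout $W$.

Consider the harmonic functions
\[
h_n(x)=\frac1n\log|\delta_n(\e,x)|
\]
on the connected set $\D_0$. They are locally uniformly bounded above, because $\Lambda$ stays away from $0$ and $\infty$. By Lemma~\ref{lem:large}, they equal $-\log|x|+O(1)$ for large $x$, uniformly in $n$. By Harnack's theorem, a subsequence converges locally uniformly on $\D_0$ to a harmonic function $h$, which is not constant.

On $W$, however, \eqref{eq:positive} shows that $h_n$ has a harmonic conjugate $\frac1n\arg\delta_n$ bounded by $\pi/(2n)$. So the gradient of $h_n$ tends to $0$ there. Then $h$ is constant on $W$, and hence on $\D_0$, a contradiction.

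Thus the rational rays are dense in $\D_0$. By Lemmas~\ref{lem:core} and~\ref{lem:fuchsian}, every other geometrically finite point of $\D$ lies on one of them. Namazi and Souto~\cite[Theorem 12.1]{ns} prove that every finitely generated non-elementary Kleinian group, with torsion allowed, is an algebraic limit of discrete faithful geometrically finite representations of itself. Applied to $G$, this says that the geometrically finite parameters are dense in the closed set $\D$, which completes the proof.
\end{proof}

\begin{remark}
The groups $G$ and $H$ have the same convex hull. So the $\P_{p/q}$ are also the rational pleating rays of the genus two handlebody $\HH^3/H$, whose bending locus is the preimage of $\g_{p/q}$ in $\hat\Sigma/H$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bo} F.~Bonahon and J-P.~Otal.
\newblock Laminations mesur\'ees de plissage des vari\'et\'es hyperboliques de dimension 3.
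\newblock {\em Ann. of Math. 160}, 1013--1055, 2004.

\bibitem{cw} D.~Calegari and A.~Walker.
\newblock Extreme points in limit sets.
\newblock arXiv:1811.07063, 2018.

\bibitem{chois} Y.~Choi and C.~Series.
\newblock Lengths are coordinates for convex structures.
\newblock {\em J. Diff. Geom. 73}, 75--116, 2006.

\bibitem{dular} B.~Dular.
\newblock Bending parameterization of geometrically finite hyperbolic manifolds.
\newblock arXiv:2609.29450, 2026.

\bibitem{ds} B.~Dular and J-M.~Schlenker.
\newblock Convex co-compact hyperbolic manifolds are determined by their pleating lamination.
\newblock arXiv:2403.10090, 2024.

\bibitem{elz} A.~Elzenaar.
\newblock Peripheral subgroups of Kleinian groups.
\newblock arXiv:2508.00297, 2025.

\bibitem{ems} A.~Elzenaar, G.~Martin and J.~Schillewaert.
\newblock Concrete one complex dimensional moduli spaces of hyperbolic manifolds and orbifolds.
\newblock arXiv:2204.11422, 2022.

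\bibitem{em} D.~B.~A.~Epstein and A.~Marden.
\newblock Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces.
\newblock In {\em Analytical and geometric aspects of hyperbolic space}, LMS Lecture Notes 111, 113--253, 1987.

\bibitem{flp} A.~Fathi, F.~Laudenbach and V.~Po\'enaru.
\newblock Travaux de Thurston sur les surfaces.
\newblock {\em Ast\'erisque 66--67}, 1979.

\bibitem{hempel} J.~Hempel.
\newblock {\em $3$-manifolds}.
\newblock Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem{hk} C.~Hodgson and S.~Kerckhoff.
\newblock Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery.
\newblock {\em J. Diff. Geom. 48}, 1--59, 1998.

\bibitem{jorg} T.~J{\o}rgensen.
\newblock On discrete groups of M\"obius transformations.
\newblock {\em Amer. J. Math. 98}, 739--749, 1976.

\bibitem{kstop} L.~Keen and C.~Series.
\newblock Pleating coordinates for the Maskit embedding of the Teichm\"uller space of punctured tori.
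\newblock {\em Topology 32}, 719--749, 1993.

\bibitem{ksriley} L.~Keen and C.~Series.
\newblock The Riley slice of Schottky space.
\newblock {\em Proc. London Math. Soc. 69}, 72--90, 1994.

\bibitem{kscont} L.~Keen and C.~Series.
\newblock Continuity of convex hull boundaries.
\newblock {\em Pacific J. Math. 168}, 183--206, 1995.

\bibitem{koms} Y.~Komori and C.~Series.
\newblock The Riley slice revisited.
\newblock In {\em The Epstein Birthday Schrift}, Geom. Topol. Monographs 1, 303--316, 1998.

\bibitem{marden} A.~Marden.
\newblock The geometry of finitely generated Kleinian groups.
\newblock {\em Ann. of Math. 99}, 383--462, 1974.

\bibitem{mmz} D.~McCullough, A.~Miller and B.~Zimmermann.
\newblock Group actions on handlebodies.
\newblock {\em Proc. London Math. Soc. 59}, 373--416, 1989.

\bibitem{ns} H.~Namazi and J.~Souto.
\newblock Non-realizability and ending laminations: proof of the density conjecture.
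\newblock {\em Acta Math. 209}, 323--395, 2012.

\bibitem{sty} C.~Series, S.~P.~Tan and Y.~Yamashita.
\newblock The diagonal slice of Schottky space.
\newblock arXiv:1409.6863, 2014.

\bibitem{sullivan} D.~Sullivan.
\newblock Quasiconformal homeomorphisms and dynamics II: structural stability implies hyperbolicity for Kleinian groups.
\newblock {\em Acta Math. 155}, 243--260, 1985.

\bibitem{wright} D.~Wright.
\newblock Searching for the cusp.
\newblock In {\em Spaces of Kleinian groups}, LMS Lecture Notes 329, 301--336, 2006.

\end{thebibliography}

\end{document}
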